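\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\summ}{\operatorname{sum}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\C}{{\mathbb C}}
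\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newfont{\wncyr}{wncyr10 at 12pt}
\newcommand{\Sha}{\mbox{\wncyr Sh}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{Remark}[proposition]{Remark}
\newtheorem{Problem}[proposition]{Problem}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[The Cassels--Tate pairing and points of small degree]
{Computing the Cassels--Tate pairing using points of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every odd prime $p$ we give a formula, in terms of Hilbert norm
residue symbols, for the Cassels--Tate pairing on the $p$-Selmer group
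of an elliptic curve over a number field $K$. The method of Fisher and
Newton for $p=3$ trivialises a matrix algebra over a field that usually
has degree $8$ over $K$. We only need to trivialise algebras over
extensions of $K(\mu_p)$ of degree at most $2$, or alternatively over
extensions of $K$ of degree at most $[K(\mu_p):K]+1$. In a less explicit
form we prove the latter bound for every integer $n$ in place of $p$,
outside a case of Grunwald--Wang type. The degree $2$ cannot be lowered.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $n\ge2$.
An $n$-descent bounds the rank of $E(K)$ by computing the Selmer group
$S^{(n)}(E/K)$, which contains $E(K)/nE(K)$. Cassels \cite{CaIV} defined
an alternating pairing
\[ \langle~,~\rangle : S^{(n)}(E/K)\times S^{(n)}(E/K)\to\Q/\Z \]
and showed that its kernel is the image of $S^{(n^2)}(E/K)$. Evaluating
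the pairing therefore gives the rank bound of an $n^2$-descent.

The classical methods for doing this have two parts. In the local part
one evaluates symbols at finitely many places. In the global part one
solves auxiliary equations, whose solubility is guaranteed by a Hasse
principle. For $n=2$, Cassels \cite{Ca98} solves conics over the fields
of definition of the $2$-torsion points. Donnelly \cite{Don} only needs
conics over $K$, and Fisher \cite{Fi} needs none beyond those of the
$2$-descent.

For an odd prime $p$, Fisher and Newton write the pairing as a sum of
local Tate pairings \cite[Theorem 1.3]{FN}, and reduce these to Hilbert
norm residue symbols \cite[Theorem 2.1]{FN}. One entry of their symbol is
made explicit for $p=3$. Visse \cite{Vi} gives it for all odd $p$, as a
sum of $p^{p-1}$ terms. The global part is carried out in \cite{FN} for
$p=3$. It consists of trivialising a $3\times3$ matrix algebra over the
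field of definition of a $3$-torsion point. This field usually has degree
$8$, and the authors identify this step as the reason why only small
examples can be computed. For general $p$ the corresponding field usually
has degree $p^2-1$. The Selmer groups attached to isogenies are treated
in \cite{vBF}.

We show that the torsion fields can be removed from the global part. Our
main result is Theorem~\ref{thm:main}. For every odd prime $p$ it gives
an explicit formula for the pairing on $S^{(p)}(E/K)$, in which the only
auxiliary problems are to trivialise matrix algebras of size at most
$p\times p$. These algebras may be taken either
\begin{itemize}
\item over extensions of $K(\mu_p)$ of degree at most $2$, or
\item over extensions of $K$ of degree at most $[K(\mu_p):K]+1$.
\end{itemize}
So if $\mu_p\subset K$ then the degree $p^2-1$ is replaced by $2$,
however large $p$ is. For any $K$ it is replaced by at most $p$. In
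particular, for the $3$-Selmer group of an elliptic curve over $\Q$,
fields of degree at most $3$ suffice.

We use the homogeneous space definition of the pairing, as was suggested
in the introduction to \cite{FN}. We recall it in Section~\ref{sec:ctp}.
In Section~\ref{sec:loc} we write the local Tate pairing as a single
Hilbert symbol over the \'etale algebra of $E[p]\setminus\{0\}$. Its
second entry is a product of $p$ factors, and there are no exceptional
cases. This also removes the need to scale the rational functions in
\cite[Theorem 1.3]{FN}. In Section~\ref{sec:glob} we move the resulting
data from the torsion points of $E$ to points of small degree. We do this
by a Euclidean algorithm on $E$, each step of which adds one Hilbert
symbol to the formula.

In Section~\ref{sec:n} we treat arbitrary $n$. Over any field $K$ of
characteristic $0$, we show that the Brauer class defining the pairing
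can be obtained from points of degree at most $[K(\mu_n):K]+1$. This
needs a hypothesis on the $2$-power roots of unity, which holds if
$8\nmid n$ or $\sqrt{-1}\in K$. The proof uses the Merkurjev--Suslin
theorem, and does not give a closed formula. The example in
Section~\ref{sec:ex} shows that the bound is attained when
$\mu_n\subset K$ and $n\ge3$. We do not know the best bound when
$\mu_n\not\subset K$. We also stress that our results concern the degrees
of the auxiliary fields. We have not bounded their discriminants, on
which the algorithms in \cite[Paper III]{CFOSS} and \cite{IRS} depend,
and we have not implemented the method.

Several of our ideas have close relatives. Lowering the degrees of points
by means of symbols is the method of Bass and Tate \cite{BT} for the
projective line. That $\Br(E)[p]$ is generated, modulo constants, by
corestrictions of explicit symbols when $\mu_p\subset K$ was shown by Ure
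\cite{Ure}. The algebras in Lemma~\ref{lem:alg} represent the relative
Brauer classes studied in \cite{Li} and \cite{CK}. The cyclotomic descent
in Lemma~\ref{lem:descent} is in the style of Merkurjev \cite{Me} and
Kahn \cite{Ka}.

All fields have characteristic $0$. We write $G_F=\Gal(\Fbar/F)$ and
$H^i(F,-)$ for its cohomology. If $F$ is a number field then $M_F$ is its
set of places. Divisors are taken over $\Fbar$ unless they are called
rational, and $\CL(D)$ is the Riemann--Roch space of $D$. We use the same
letter $P$ for a closed point and for a geometric point above it, so that
$\deg P=[F(P):F]$.

\section{The Cassels--Tate pairing}
\label{sec:ctp}

Let $X$ be a smooth projective geometrically integral curve over a field
$F$. We write $\Pi(X)=\Fbar(X)^\times/\Fbar^\times$ additively, and
identify it with the group of principal divisors. If $B$ is a finite
$G_F$-module killed by $m$, we put $B(1)=B\otimes\mu_m$. This does not
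depend on $m$. Kummer theory gives $H^1(\Fbar(X),B(1))=\Pi(X)\otimes B$,
and the higher cohomology of $\Fbar(X)$ vanishes by Tsen's theorem. So
the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}
\label{hs}
\begin{aligned}
H^2(F(X),B(1)) &\stackrel{\eps}{\longrightarrow} H^1(F,\Pi(X)\otimes B)\\
&\stackrel{\omega}{\longrightarrow} H^3(F,B(1))
\longrightarrow H^3(F(X),B(1)).
\end{aligned}
\end{equation}
It is functorial in $B$ and for non-constant morphisms of curves, and it
is compatible with restriction and corestriction. If $X(F)\ne\emptyset$
then the last map is injective, and so $\omega=0$. We write $(g)$ for the
Kummer class of $g$, and choose the sign of $\eps$ so that
\begin{equation}
\label{cup}
\eps(\chi\cup(g))=g\otimes\chi
\qquad\text{for $\chi\in H^1(F,B)$ and $g\in F(X)^\times$.}
\end{equation}

Fix $n\ge2$, and write $\{a,b\}=(a)\cup(b)$ for the symbol with
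coefficients in $\mu_n^{\otimes2}$. If $A$ is an \'etale $F$-algebra then
$\cores_{A/F}$ is the sum of the corestrictions from its constituent
fields. We use the same notation for $A(X)/F(X)$, where
$A(X)=A\otimes_FF(X)$. By Shapiro's lemma
\[ H^1(F,\Div X\otimes\mu_n)
=\textstyle\bigoplus_P F(P)^\times/(F(P)^\times)^n, \]
where $P$ runs over the closed points of $X$. The map $\divv_*\circ\,\eps$
is the residue map. It sends $\{\phi,\psi\}$ to the family of tame
symbols
\begin{equation}
\label{tame}
\partial_P(\phi,\psi)=(-1)^{\ord_P\phi\,\ord_P\psi}
\bigl(\phi^{\ord_P\psi}/\psi^{\ord_P\phi}\bigr)(P).
\end{equation}
See \cite[Chapters 6 and 7]{GS}; the sign is determined by \eqref{cup}.

Now let $E/F$ be an elliptic curve and $C$ a principal homogeneous space
under $E$. Let $\summ:\Div^0C\to E$ be the natural map, with kernel
$\Pi(C)$. For $T\in E[n]$ choose $\aaa_T\in\Div^0C$ with sum $T$, and
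$f_T\in\Fbar(C)$ with divisor $n\aaa_T$. Up to $n$th powers, $f_T$ is
independent of these choices. We obtain a homomorphism of Galois modules
\[ f:E[n]\to\Pi(C)/n. \]

\begin{definition}
\begin{enumerate}
\item A class $\CA\in H^2(F(C),\mu_n)$ {\em represents} the element
$\eta\in H^1(F,E[n])$ if $\eps(\CA)=f_*\eta$. We use the same word for
$\CA\in H^2(F(C),\mu_n^{\otimes2})$ and $\eta\in H^1(F,E[n]\otimes\mu_n)$.
\item A point $P\in E(\Fbar)$ is {\em realised} on $C$ if there is an
$F(P)$-rational divisor $\aaa_P\in\Div^0C$ with sum $P$.
\end{enumerate}
\end{definition}

The obstruction to realising $P$ lies in $\Br(F(P))$, and it vanishes over
any extension over which $C$ has a point. So if $F$ is a number field and
$C$ is everywhere locally soluble, then every point is realised on $C$.
See \cite[Lemma 7.1]{CaIV}.

Let $K$ be a number field, let $x,y\in\Sha(E/K)$, and let $C$ represent
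$x$. Choose $\CA\in\Br(C)$ with the same image as $y$ in $H^1(K,\Pic C)$,
and choose points $Q_v\in C(K_v)$. The homogeneous space definition of
the pairing is
\begin{equation}
\label{ctp}
\langle x,y\rangle=\sum_{v\in M_K}\inv_v\CA(Q_v).
\end{equation}
Each summand is independent of $Q_v$, and almost all are zero. See
\cite[Section 4]{Fi} or \cite{PS}. It is clear from \eqref{ctp} that
extending $K$ multiplies the pairing by the degree of the extension. The
conventions in the literature differ by an overall sign. We fix this sign
so that the next lemma holds.

\begin{lemma}
\label{lem:rep}
Let $\eta\in S^{(n)}(E/K)$ map to $y$. Then \eqref{ctp} holds for any
$\CA\in H^2(K(C),\mu_n)$ that represents $\eta$.
\end{lemma}

\begin{proof}
By Tsen's theorem $\Br(K(C))=H^2(K,\Kbar(C)^\times)$. Up to a universal
sign, the image of $\CA$ in $H^2(K,\Pi(C))$ is the image of $\eps(\CA)$
under the connecting map for
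\[ 0\to\Pi(C)\stackrel{n}{\to}\Pi(C)\to\Pi(C)/n\to0. \]
The sequence $0\to\Pi(C)\to\summ^{-1}(E[n])\to E[n]\to0$ maps to this one
by $\aaa\mapsto n\aaa$, inducing the identity on the left and $f$ on the
right. It is also contained in $0\to\Pi(C)\to\Div C\to\Pic C\to0$. So
$\CA$ and $y$ have the same image in $H^2(K,\Pi(C))$. Therefore $\CA$
vanishes in $H^2(K,\Div C)$, which means that $\CA\in\Br(C)$, and it has
the required image in $H^1(K,\Pic C)$.
\end{proof}

Suppose that a number field $F$ contains a primitive $n$th root of unity
$\zeta$. We identify $\mu_n$ with $\mu_n^{\otimes2}$ by tensoring with
$\zeta$. For $A$ an \'etale $F$-algebra and $a,b\in(A\otimes_FF_v)^\times$
we put
\[ (a,b)_v=\inv_v\cores_{A\otimes F_v/F_v}\{a,b\}\in\tfrac1n\Z/\Z. \]
This is the sum of the Hilbert norm residue symbols of $a$ and $b$,
written additively, at the places of $A$ above $v$.

\section{Computing the local pairing}
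\label{sec:loc}

In this section $n=p$ is an odd prime, and $F$ is any field containing a
primitive $p$th root of unity $\zeta$. Adjoining $\zeta$ to a local or
global field multiplies the pairings we consider by an integer prime to
$p$, so nothing is lost by this assumption.

Let $L$ be the \'etale algebra of $E[p]\setminus\{0\}$. Thus
$\Lbar=L\otimes_F\Fbar$ consists of the maps $E[p]\setminus\{0\}\to\Fbar$,
and $L$ of the Galois equivariant ones. Let $L^+\subset L$ be the
subalgebra of even maps. We write the Weil pairing as
$e_p(S,T)=\zeta^{S\wedge T}$, and for $T\ne0$ we put
\[ \lambda_T=\{S\in E[p]:S\wedge T=1\}. \]
This is an affine line in $E[p]$. Since $p$ is odd, the points on any
affine line sum to zero.

Let $\eta\in H^1(F,E[p])$ be the class of a cocycle $(\eta_\sigma)$. By
Hilbert's theorem 90 there exists $\gamma\in\Lbar^\times$ with
$(\sigma\gamma/\gamma)(S)=e_p(\eta_\sigma,S)$. Then $\gamma^p\in L^\times$,
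and its class modulo $p$th powers is called $w_1(\eta)$ in \cite{FN}. We
define
\begin{equation}
\label{defc}
c_T=\prod_{S\in\lambda_T}\gamma(S).
\end{equation}
Since $\sigma\lambda_T=\lambda_{\sigma T}$ and the points of $\lambda_T$
sum to zero, $c=(T\mapsto c_T)$ belongs to $L^\times$.

\begin{theorem}
\label{thm:loc}
Let $\eta\in H^1(F,E[p])$, and let $c$ be given by \eqref{defc}.
\begin{enumerate}
\item In $H^1(F,E[p]\otimes\mu_p)$ we have
\begin{equation}
\label{transfer}
\eta\otimes\zeta=\sum_T\cores_{F(T)/F}\bigl(T\otimes(c_T)\bigr),
\end{equation}
where $T$ runs over the closed points of $E[p]\setminus\{0\}$.
\item If $\xi\in H^1(F,E[p])$ and $\alpha\in L^\times$ has class
$w_1(\xi)$, then the cup product induced by the Weil pairing satisfies
\[ (\xi\cup\eta)\otimes\zeta=\cores_{L/F}\{\alpha,c\}. \]
In particular, over a local field, the Tate pairing of $\xi$ and $\eta$
is the Hilbert norm residue symbol of $\alpha$ and $c$ over $L$.
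\end{enumerate}
\end{theorem}

\begin{proof}
(i) The right hand side of \eqref{transfer} is the image of the Kummer
class of $c$ under the map
\begin{equation}
\label{summap}
\mu_p(\Lbar)\to E[p]\otimes\mu_p\,;\qquad
\theta\mapsto\textstyle\sum_{T\ne0}T\otimes\theta(T).
\end{equation}
Choose $\gamma_1\in\Lbar^\times$ and $\zeta_1\in\Fbar$ with
$\gamma_1^p=\gamma$ and $\zeta_1^p=\zeta$. We compute the Kummer cocycle
of $c$ using the $p$th root $T\mapsto\prod_{S\in\lambda_T}\gamma_1(S)$.
Fix $\sigma\in G_F$ and put $U=\eta_\sigma$. Then
$(\sigma\gamma_1/\gamma_1)(S)=\zeta_1^{t(S)}$ for some integers $t(S)$
with $t(S)\equiv U\wedge S\pmod p$. The value of the Kummer cocycle at
$\sigma$ is $T\mapsto\zeta^{t_T}$, where
\[ t_T=\frac1p\sum_{S\in\lambda_T}t(S)\in\Z. \]
So it suffices to show that $\sum_{T\ne0}t_TT=U$.

If we add $p$ to one of the integers $t(S)$, then this sum changes by the
sum of all $T$ with $S\wedge T=1$, which is zero. We may therefore assume
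that $|t(S)|<p/2$ for all $S$. If $U=0$ then every $t(S)$ is zero, so
suppose $U\ne0$. If $T$ is not a multiple of $U$, then $U\wedge S$ takes
each value in $\F_p$ once as $S$ runs over $\lambda_T$. Hence $t_T=0$. If
$T=kU$ then $U\wedge S=-k^{-1}$ for all $S\in\lambda_T$. Hence
$t_T\equiv-k^{-1}\pmod p$ and $t_TT=-U$. The total is $-(p-1)U=U$.

(ii) Over $F(T)$, the cocycle $\sigma\mapsto e_p(\xi_\sigma,T)$ has class
$(\alpha_T)$. We take the cup product of $\xi$ with \eqref{transfer} and
apply the projection formula.
\end{proof}

\begin{Remark}
\label{rem:c}
(i) No roots need be extracted to find $c$. The descent algorithms of
\cite{CFOSS} provide $\rho(S,T)=\gamma(S)\gamma(T)/\gamma(S+T)$, where
$\gamma(0)=1$. If $\lambda_T=\{S_1,\ldots,S_p\}$ then
\[ c_T=\prod_{i=1}^{p-1}\rho(S_1+\ldots+S_i,S_{i+1}). \]
For $p=3$ this is the cube root that occurs as one term in the formula of
\cite[Theorem 2.1]{FN}.

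(ii) The map \eqref{summap} kills even functions. So \eqref{transfer}
remains true if we multiply $c$ by a unit of $L^+$.
\end{Remark}

We deduce a version of \cite[Theorem 1.3]{FN} with the same shape as
Cassels' formula for $p=2$. As in \cite{FN}, the class $x$ may have any
order.

\begin{corollary}
\label{cor:ctp}
Let $F$ be a number field containing $\zeta$. Let $x,y\in\Sha(E/F)$, let
$C$ represent $x$, and let $\eta\in S^{(p)}(E/F)$ map to $y$. Let
$\mathbf f=(T\mapsto f_T)$ be any element of $L(C)$ with
$\divv(f_T)=p\aaa_T$ and $\summ(\aaa_T)=T$. Then
\[ \langle x,y\rangle=\sum_{v\in M_F}(c,\mathbf f(Q_v))_v \]
for any points $Q_v\in C(F_v)$ at which the $f_T$ are finite and non-zero.
\end{corollary}

\begin{proof}
By \eqref{cup} and \eqref{transfer}, the class
$\cores_{L/F}\{c,\mathbf f\}$ represents $\eta\otimes\zeta$. Now apply
Lemma~\ref{lem:rep}.
\end{proof}

\section{Global computations}
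\label{sec:glob}

To find $\mathbf f$ in Corollary~\ref{cor:ctp}, one must solve the
following problem over the field of definition of each non-zero
$p$-torsion point.

\begin{Problem}
\label{prob}
Let $C$ be a principal homogeneous space under $E/F$. Given a point
$P\in E(F)$ that is realised on $C$, find an $F$-rational divisor
$\aaa_P\in\Div^0C$ with sum $P$.
\end{Problem}

For plane cubics this is equivalent to \cite[Problem 3.1]{FN}, which is
reduced there to trivialising a $3\times3$ matrix algebra. There is a
similar reduction in any degree.

\begin{lemma}
\label{lem:alg}
Suppose we are given a closed point $Q$ of degree $m$ on $C$. Then
Problem~\ref{prob} reduces, by linear algebra, to finding an isomorphism
$A\cong\Mat_m(F)$ for an explicit $F$-algebra $A$.
\end{lemma}

\begin{proof}
Let $Q_1,\ldots,Q_m$ be the conjugates of $Q$. Put
$\bbb_i=(Q_i+P)-(Q_i)$ and $H=\sum_i(Q_i)$. Let $A$ be the algebra of
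Galois equivariant matrices $(a_{ij})$ with $a_{ij}\in\CL(\bbb_i-\bbb_j)$.
It acts on the space $V$ of Galois equivariant vectors $(s_i)$ with
$s_i\in\CL(\bbb_i+H)$. Both are found by computing Riemann--Roch spaces.

By hypothesis there is a rational divisor $\aaa$ of degree $0$ and sum
$P$. By Hilbert's theorem 90 there is a Galois equivariant family of
functions $t_i$ with $\divv(t_i)=\aaa-\bbb_i$. Dividing $a_{ij}$ by
$t_i/t_j$ identifies $A$ with the algebra of equivariant constant
matrices. This is $\End_F(F(Q))\cong\Mat_m(F)$. Dividing $s_i$ by $t_i$
identifies $V\otimes\Fbar$ with $\Fbar^m\otimes\CL(\aaa+H)$.

Any isomorphism $A\cong\Mat_m(F)$ gives an idempotent $\theta$ of rank
one. Take $(s_i)\ne0$ in $\theta V$. Then $s_i=\kappa_it_is$ for some
$s\in\CL(\aaa+H)$ and constants $\kappa_i$. These constants are non-zero,
since the $s_i$ are conjugate. So $\divv(s_i)+\bbb_i=\divv(s)+\aaa$ is
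independent of $i$. It is therefore a rational divisor, and its sum is $P$.
\end{proof}

An element of $S^{(n)}(E/K)$ is an $n$-covering $\pi:C\to E$, and $C$ has
a model of degree $n$ in $\PP^{n-1}$; see \cite{CaIV}, \cite{CFOSS}.
Taking $Q$ in a hyperplane section, we may assume that $m\le n$.

For any $n$-covering $\pi:C\to E$ over a field $F$, and any
$D\in\Div^0E$, we have $\summ(\pi^*D)=n\summ(D)$. So there are functions
$g_T\in F(T)(C)$, for $T\in E[n]$, and $h_P\in F(P)(C)$, for $P$ realised
on $C$, with
\begin{equation}
\label{gh}
\divv(g_T)=\pi^*\bigl((T)-(0)\bigr),\qquad
\divv(h_P)=n\aaa_P-\pi^*\bigl((P)-(0)\bigr).
\end{equation}
Their scaling will not matter. Finding $g_T$ only involves linear algebra,
whereas to find $h_P$ we must solve Problem~\ref{prob}.

\begin{theorem}
\label{thm:main}
Let $E$ be an elliptic curve over a number field $K$, and $p$ an odd
prime. Put $F=K(\mu_p)$ and $d=[F:K]$, and let $L$ be the \'etale algebra
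of $E[p]\setminus\{0\}$ over $F$. Let $\eta\in S^{(p)}(E/K)$. Starting
from \eqref{defc}, and using only linear algebra and the factorisation of
polynomials, one can find
\begin{itemize}
\item an element $c\in L^\times$ and functions
$\phi_i,\psi_i\in F(E)^\times$ for $1\le i\le r$, where $r<p^2$,
\item a finite set $\Sigma$ of closed points of $E/F$, and elements
$b_P\in F(P)^\times$ for $P\in\Sigma$,
\end{itemize}
with the following property. For every $\xi\in S^{(p)}(E/K)$, with
$p$-covering $\pi:C\to E$, we have
\begin{equation}
\label{main}
\begin{aligned}
d\,\langle\xi,\eta\rangle=\sum_{v\in M_F}\Bigl[\,(c,g(Q_v))_v
&-\sum_{i=1}^r\bigl(\phi_i(\pi Q_v),\psi_i(\pi Q_v)\bigr)_v\\
&+\sum_{P\in\Sigma}(b_P,h_P(Q_v))_v\Bigr].
\end{aligned}
\end{equation}
Here $g=(T\mapsto g_T)\in L(C)$ and $h_P$ are as in \eqref{gh}, and
$Q_v\in C(F_v)$ is any point at which all the functions and their
conjugates are finite and non-zero. Moreover we can arrange for either one
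of the following to hold.
\begin{enumerate}
\item $[F(P):F]\le2$ for all $P\in\Sigma$, with equality for at most
$(p^2-1)/2$ points.
\item $[K(P):K]\le d+1$ for all $P\in\Sigma$.
\end{enumerate}
\end{theorem}

Since $d$ divides $p-1$, formula \eqref{main} determines
$\langle\xi,\eta\rangle$. In case (ii) we solve Problem~\ref{prob} over
$K(P)$, without adjoining roots of unity.

For the next two lemmas, $F$ is any field and $n\ge2$ is any integer. Let
\[ Z(F)=\textstyle\bigoplus_{P\ne0}F(P)^\times, \]
where $P$ runs over the non-zero closed points of $E/F$. The {\em support}
of $b\in Z(F)$ is the set of $P$ with $b_P\ne1$. The tame symbols
\eqref{tame} define an element $\partial(\phi,\psi)\in Z(F)$. The divisors
$(P)-(0)$ form a basis of $\Div^0E$ that is permuted by $G_F$. So there is
a surjection $Z(F)\to H^1(F,\Div^0E\otimes\mu_n)$, given by
\[ b\mapsto[b]=\sum_P\cores_{F(P)/F}\bigl(((P)-(0))\otimes(b_P)\bigr), \]
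and we have $[\partial(\phi,\psi)]=\divv_*\eps\{\phi,\psi\}$.

Let $\pi:C\to E$ be an $n$-covering. For $D\in\Div^0E$, choose
$\aaa\in\Div^0C$ with $\summ(\aaa)=\summ(D)$. Then $n\aaa-\pi^*D$ is
principal, and its class modulo $n\Pi(C)$ does not depend on $\aaa$. This
defines a homomorphism of Galois modules
\[ h:\Div^0E\to\Pi(C)/n. \]

\begin{lemma}
\label{lem:h}
\begin{enumerate}
\item For $\phi,\psi\in F(E)^\times$ we have
\[ h_*[\partial(\phi,\psi)]=-\eps\{\pi^*\phi,\pi^*\psi\}. \]
\item If every point in the support of $b\in Z(F)$ is realised on $C$,
then
\[ h_*[b]=\eps\Bigl(\sum_P\cores_{F(P)/F}\{b_P,h_P\}\Bigr). \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $D$ is principal then we may take $\aaa=0$. So the restriction of
$h$ to $\Pi(E)$ is $-\pi^*$. Therefore
\[ h_*\divv_*\eps\{\phi,\psi\}=-\pi^*\eps\{\phi,\psi\}
=-\eps\{\pi^*\phi,\pi^*\psi\}. \]
(ii) The image of $(P)-(0)$ under $h$ is the class of $h_P$. We apply
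\eqref{cup} over $F(P)$ and corestrict.
\end{proof}

By the first part of the lemma, dividing $b$ by $\partial(\phi,\psi)$
changes $h_*[b]$ by the image of a symbol that we can write down at once.
We use this freedom to simplify the support. For $j=1,2$ let $\wt_j(b)$ be
the sum of $\max(\deg P-j,0)$ over the support of $b$.

\begin{lemma}
\label{lem:euclid}
Let $b\in Z(F)$.
\begin{enumerate}
\item After dividing $b$ by at most $\wt_2(b)$ elements
$\partial(\phi,\psi)$, we may assume it is supported on points of degree
at most $2$. This can be done without increasing $\wt_1(b)$.
\item Suppose that $b$ is supported on points of degree at most $2$, and
that $E$ is defined over a subfield $K$ with $[F:K]=d$. After dividing by
at most one element $\partial(\phi,\psi)$ for each point of degree $2$ in
the support, we may assume that $[K(P):K]\le d+1$ for all $P$ in the
support.
\end{enumerate}
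\end{lemma}

\begin{proof}
Let $\CL_k(F)$ be the space of functions in $F(E)$ with a pole of order at
most $k$ at $0$, and no other pole. For $k\ge1$ it has dimension $k$. The
zeros of a non-zero element have total degree at most $k$.

Let $P$ be a closed point of degree $m\ge2$. Let $R\in E(F)$ be minus the
sum of its conjugates, and choose $\psi\in F(E)$ with divisor
$P+(R)-(m+1)(0)$. Suppose that $s,t\in F(E)$ are regular away from $0$,
and that
\begin{equation}
\label{interp}
s(P)=b_P\,t(P)\ne0.
\end{equation}
Then $\partial_P(s/t,\psi)=b_P$. So dividing by $\partial(s/t,\psi)$
removes $P$ from the support of $b$, and otherwise changes $b$ only at $R$
and at the zeros of $s$ and $t$.

(i) Suppose that $P$ is in the support and $m\ge3$. We look for
$s\in\CL_{m-1}(F)$ and $t\in\CL_2(F)$. The equation $s(P)=b_Pt(P)$ imposes
$m$ linear conditions on $m+1$ unknowns, so it has a non-zero solution. No
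non-zero element of either space vanishes at $P$. Hence \eqref{interp}
holds. The point $P$ contributed $m-1$ to $\wt_1$ and $m-2$ to $\wt_2$.
The new points contribute at most $(m-2)+1$ to $\wt_1$, and at most $m-3$
to $\wt_2$. We repeat until $\wt_2=0$.

(ii) Suppose that $P$ is in the support and $[K(P):K]>d+1$. Since this
degree divides $2d$, it equals $2d$. So $K(P)=F(P)$ and $m=2$. This time
we look for $s\in\CL_{d+1}(K)$ and $t\in\CL_d(K)$. There are $2d$ linear
conditions over $K$, and $2d+1$ unknowns. Since $2d>d+1$, a non-zero
solution again satisfies \eqref{interp}. The zeros of $s$ and $t$ have
degree at most $d+1$ over $K$, and $R$ has degree at most $d$ over $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work over $F$, and view $L^\times$ as the subgroup of $Z(F)$ supported
on $E[p]$. Let $c$ be given by \eqref{defc}.

We first use Remark~\ref{rem:c}(ii) to shorten the calculation. Consider a
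Galois orbit of pairs $\pm T$ of non-zero $p$-torsion points, say of size
$m$. Let $x_E$ be the $x$-coordinate on $E$, and put $F_T=F(x_E(T))$. This
field has degree $m$ over $F$, and is a constituent of $L^+$. If
$F(T)=F_T$, then we multiply $c$ by an element of $F_T^\times$ so that
$c_{-T}=1$. If $F(T)\ne F_T$ and $m=1$, then we do nothing. In the
remaining case $T$ has degree $2m>m+1$. We solve $m$ linear equations to
find a non-zero $\phi\in\CL_{m+1}(F)$ with $\phi(T)\in c_TF_T$. Then
$\phi(T)\ne0$, so after multiplying $c$ by an element of $F_T^\times$ we
have $c_T=\phi(T)$. Let $\psi$ be the minimal polynomial of $x_E(T)$,
evaluated at $x_E$. Then $\partial(\phi,\psi)$ has component $c_T$ at $T$,
and is otherwise supported on the zeros of $\phi$. These zeros contribute
at most $m$ to $\wt_1$, and at most $m-1$ to $\wt_2$.

The sizes of the orbits add up to $(p^2-1)/2$. So if $b'$ is the quotient
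of $c$ by the elements $\partial(\phi,\psi)$ just found, and there are
$r_0$ of these, then
\[ \wt_1(b')\le(p^2-1)/2\quad\text{and}\quad r_0+\wt_2(b')\le(p^2-1)/2. \]
We apply Lemma~\ref{lem:euclid}(i) to $b'$, followed in case (ii) by
Lemma~\ref{lem:euclid}(ii). This gives
\[ c=b\prod_{i=1}^r\partial(\phi_i,\psi_i), \]
where $r\le p^2-1$ and the support $\Sigma$ of $b$ is as required. The
element $c$ still satisfies \eqref{transfer}.

Now let $\pi:C\to E$ correspond to $\xi$. By \eqref{gh} we have
$f(T)=g_T+h((T)-(0))$ in $\Pi(C)/p$. Applying $f_*$ to \eqref{transfer}
and using \eqref{cup}, we find
\[ f_*(\eta\otimes\zeta)=\eps(\cores_{L/F}\{c,g\})+h_*[c]. \]
Since $C$ is everywhere locally soluble, every point is realised on $C$.
So Lemma~\ref{lem:h} shows that $\eta\otimes\zeta$ is represented by
\[ \CA=\cores_{L/F}\{c,g\}-\sum_{i=1}^r\{\pi^*\phi_i,\pi^*\psi_i\}
+\sum_{P\in\Sigma}\cores_{F(P)/F}\{b_P,h_P\}. \]
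The pairing of $\xi$ and $\eta$ over $F$ is $d\,\langle\xi,\eta\rangle$.
Formula \eqref{main} now follows from Lemma~\ref{lem:rep}.
\end{proof}

\begin{Remark}
The places contributing to \eqref{main} lie in a computable finite set.
Let $v\nmid p$ be a finite place, unramified in $L$ and in the $F(P)$, at
which $C$ has good reduction. Suppose that $c$ and the $b_P$ are units
above $v$, and that all the functions on $C$ in \eqref{main} reduce to
non-zero rational functions. If the residue field is large enough then, by
Hasse's bound and Hensel's lemma, we may choose $Q_v$ so that these
functions take unit values. Every symbol at $v$ is then zero.
\end{Remark}

\section{The pairing for arbitrary $n$}
\label{sec:n}

Let $K$ now be any field of characteristic $0$. In general an element of
$H^1(K,E[n])$ is not represented on a given $n$-covering, because of the
map $\omega$ in \eqref{hs}. The construction in Section~\ref{sec:glob}
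works over any field, provided that the points of $\Sigma$ are realised.
It is in this form that we extend it to all $n$.

\begin{theorem}
\label{thm:n}
Let $E/K$ be an elliptic curve, $n\ge2$ and $\eta\in H^1(K,E[n])$.
\begin{enumerate}
\item Suppose that $K$ contains a primitive $n$th root of unity $\zeta$.
There exists $b\in Z(K)$, supported on points of degree at most $2$, such
that on every $n$-covering $C$ there is a class
$W\in H^2(K(C),\mu_n^{\otimes2})$ with
$\eps(W)=f_*(\eta\otimes\zeta)-h_*[b]$. If the points in the support of
$b$ are realised on $C$, then $\eta\otimes\zeta$ is represented by
\[ W+\sum_P\cores_{K(P)/K}\{b_P,h_P\}. \]
\item Suppose that $K(\mu_{2^k})/K$ is cyclic, where $2^k$ is the largest
power of $2$ dividing $n$. There is a finite set $\Sigma$ of closed points
of $E$, each of degree at most $[K(\mu_n):K]+1$, such that $\eta$ is
represented on every $n$-covering on which the points of $\Sigma$ are
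realised.
\end{enumerate}
\end{theorem}

\begin{Remark}
Over a number field, the Brauer class in \eqref{ctp} exists by class field
theory. The point of Theorem~\ref{thm:n} is that $K$ is arbitrary. For
instance, in (i) we may take $K$ to be the function field of a family of
elliptic curves with two $n$-coverings. Then $b$ and $W$ are expressed in
terms of the parameters once and for all. For a member of the family in a
dense open set, the only Diophantine task that remains is
Problem~\ref{prob} at points of degree at most $2$.
\end{Remark}

We use the theorem of Merkurjev and Suslin \cite{MS} that, for any field
$F$ of characteristic $0$ and any $m$, the group
$H^2(F,\mu_m^{\otimes2})$ is generated by symbols. It implies that the
reduction map $H^2(F,\mu_{n^2}^{\otimes2})\to H^2(F,\mu_n^{\otimes2})$ is
surjective, and hence that
\begin{equation}
\label{inj}
H^3(F,\mu_n^{\otimes2})\to H^3(F,\mu_{n^2}^{\otimes2})
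\quad\text{is injective.}
\end{equation}
It also implies that $H^2(F,\Q/\Z(2))$ is divisible, where
$\Q/\Z(2)=\varinjlim\mu_m^{\otimes2}$.

The following proposition takes the place of Theorem~\ref{thm:loc}. It
makes no assumption about roots of unity.

\begin{proposition}
\label{prop:wt2}
Let $E/F$ be an elliptic curve and $\theta\in H^1(F,E[n]\otimes\mu_n)$.
There exists $c\in Z(F)$ such that $\omega(f_*\theta-h_*[c])=0$ for every
$n$-covering $\pi:C\to E$.
\end{proposition}

\begin{proof}
Let $N\subset\Pi(E)/n^2$ consist of the classes of principal divisors of
the form $nD$ with $D\in\Div^0E$. The class of $nD$ determines $D$ modulo
$n\Pi(E)$. So there are homomorphisms
\[ s:N\to E[n]\quad\text{and}\quad t:N\to\Div^0E/n, \]
sending $nD$ to $\summ(D)$ and to $D$ respectively. For any curve $X$, let
$i:\Pi(X)/n\to\Pi(X)/n^2$ be induced by multiplication by $n$. The exact
sequence
\[ 0\to\Pi(E)/n\stackrel{i}{\to}N\stackrel{s}{\to}E[n]\to0 \]
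is the pull back of
\[ 0\to\Pi(E)/n\stackrel{i}{\to}\Pi(E)/n^2\to\Pi(E)/n\to0 \]
along $f^E:E[n]\to\Pi(E)/n$, where $f^E$ is the map $f$ for the trivial
homogeneous space. We tensor both sequences with $\mu_{n^2}$. The second
becomes the tensor product of $\Pi(E)$ with
$0\to\mu_n\to\mu_{n^2}\to\mu_n\to0$.

Since $E$ has a rational point, $f^E_*\theta=\eps(\CA)$ for some
$\CA\in H^2(F(E),\mu_n^{\otimes2})$. By the Merkurjev--Suslin theorem,
$\CA$ lifts to $H^2(F(E),\mu_{n^2}^{\otimes2})$. So $f^E_*\theta$ is
killed by the connecting map of the second sequence, and $\theta$ is killed
by that of the first. Choose $\nu\in H^1(F,N\otimes\mu_{n^2})$ with
$s_*\nu=\theta$, and $c\in Z(F)$ with $[c]=t_*\nu$.

Now let $\pi:C\to E$ be an $n$-covering. If $nD$ is principal then so is
$\pi^*D$, and its class in $\Pi(C)/n$ is $f(\summ D)-h(D)$. Therefore
\[ \pi^*=i\circ(f\circ s-h\circ t):N\to\Pi(C)/n^2. \]
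Writing $\nu'$ for the image of $\nu$ in $H^1(F,\Pi(E)\otimes\mu_{n^2})$,
we deduce that
\[ i_*(f_*\theta-h_*[c])=\pi^*\nu'. \]
By the functoriality of \eqref{hs} we have
$\omega(\pi^*\nu')=\omega(\nu')$. This is zero, since $E$ has a rational
point. So $\omega(f_*\theta-h_*[c])$ is in the kernel of the map
\eqref{inj}, and is zero.
\end{proof}

To pass from $\mu_n^{\otimes2}$ to $\mu_n$ we use a theorem of Endo and
Miyata \cite{EM} (see also \cite{CTS}). It states that if $G$ is a finite
cyclic group, and $M$ is a $G$-lattice with $H^1(H,M)=0$ for all subgroups
$H$, then $M$ is a direct summand of a permutation lattice.

\begin{lemma}
\label{lem:descent}
Let $K$ and $n$ be as in Theorem~\ref{thm:n}(ii), and let
$a\in H^3(K,\mu_n)$. Suppose that $(\res a)\otimes\zeta'=0$ in
$H^3(F,\mu_n^{\otimes2})$ for all fields $K\subset F\subset K(\mu_n)$ and
all $\zeta'\in\mu_n(F)$. Then $a=0$.
\end{lemma}

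\begin{proof}
Let $G=\Gal(K(\mu_n)/K)$ and $B=\Hom(\mu_n,\Z/n\Z)$. By our hypothesis,
$G$ acts on each primary part $B_\ell$ through a cyclic quotient. Let
$\Z[B_\ell]$ be the permutation lattice on the set $B_\ell$. The natural
map $\Z[B_\ell]\to B_\ell$ is surjective on the invariants of every
subgroup. So its kernel satisfies the hypothesis of the theorem of Endo
and Miyata. Summing over $\ell$, we obtain an exact sequence of
$G$-modules
\[ 0\to M_1\to M_0\to B\to0 \]
in which $M_0$ is a permutation lattice, and $M_1$ is a direct summand of
a permutation lattice.

Put $J=\Q/\Z(2)$. Since $B$ is a free $\Z/n\Z$-module, we have
$\Tor(B,J)\cong B\otimes J[n]\cong\mu_n$. So there is an exact sequence
\[ 0\to\mu_n\to M_1\otimes J\to M_0\otimes J\to0. \]
The group $H^2(K,M_0\otimes J)$ is divisible, by Shapiro's lemma and the
Merkurjev--Suslin theorem. Multiplication by $n$ on $M_0$ factors through
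$M_1$. So $H^2(K,M_1\otimes J)\to H^2(K,M_0\otimes J)$ is surjective, and
$H^3(K,\mu_n)$ injects into $H^3(K,M_1\otimes J)$.

It is therefore enough to show that $a$ is killed by every homomorphism
$\mu_n\to\Z[G/H]\otimes J$ of Galois modules, where $H\subset G$. Let $F$
be the fixed field of $H$. By Shapiro's lemma, the induced map on $H^3$ is
restriction to $F$, followed by the map induced by some $G_F$-homomorphism
$\mu_n\to J$. Such a homomorphism has image in $J[n]=\mu_n^{\otimes2}$,
and is given by tensoring with some $\zeta'\in\mu_n(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
(i) We apply Proposition~\ref{prop:wt2} to $\eta\otimes\zeta$, and then
Lemma~\ref{lem:euclid}(i) to the resulting element $c$. This gives $b$
supported on points of degree at most $2$. By Lemma~\ref{lem:h}(i),
$h_*[c]-h_*[b]$ is in the image of $\eps$. So
$f_*(\eta\otimes\zeta)-h_*[b]$ is killed by $\omega$, and $W$ exists by
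\eqref{hs}. The last statement follows from Lemma~\ref{lem:h}(ii).

(ii) There are finitely many pairs $(F,\zeta')$ as in
Lemma~\ref{lem:descent}. For each pair we apply
Proposition~\ref{prop:wt2} to $\theta=(\res\eta)\otimes\zeta'$, and then
both parts of Lemma~\ref{lem:euclid}. As in (i), this gives $b\in Z(F)$
such that $\omega(f_*\theta)=\omega(h_*[b])$ on every $n$-covering. Each
$P$ in the support of $b$ satisfies
\[ [K(P):K]\le[F:K]+1\le[K(\mu_n):K]+1. \]
Let $\Sigma$ be the set of closed points of $E/K$ lying below these
supports.

Suppose that the points of $\Sigma$ are realised on $C$. For each pair,
Lemma~\ref{lem:h}(ii) gives $\omega(h_*[b])=0$, and hence
$(\res\omega(f_*\eta))\otimes\zeta'=\omega(f_*\theta)=0$. By
Lemma~\ref{lem:descent} we have $\omega(f_*\eta)=0$. So $f_*\eta$ is in
the image of $\eps$.
\end{proof}

\section{Example}
\label{sec:ex}

We end by checking that the points of degree $2$ in Theorem~\ref{thm:n}(i)
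cannot be replaced by rational points. In a descent calculation, the
classes $\xi$, $\eta$ and $\xi+\eta$ all have models of degree $n$ in
$\PP^{n-1}$. We make sure that the same is true in our example.

\begin{proposition}
\label{prop:ex}
Let $n\ge3$. There is a field $K\supset\mu_n$, an elliptic curve $E/K$
with $E(K)=0$, and $\xi,\eta\in H^1(K,E[n])$, such that $\xi$, $\eta$ and
$\xi+\eta$ have models of degree $n$, but $\eta$ is not represented on the
$n$-covering $C$ defined by $\xi$.
\end{proposition}

\begin{proof}
We begin by ignoring the condition $E(K)=0$. Put $m=n/\gcd(n,2)$, so that
$m\ge2$. The field $\Omega=\C((t_1))((t_2))((t_3))$ has absolute Galois
group $\widehat{\Z}^3$. Let $\chi_j:G_\Omega\to\Z/m\Z$ be a Kummer
character of $t_j$. Let $E/\Omega$ be the Tate curve with parameter
$t_3^m$. The image $T\in E(\Omega)$ of $t_3$ has order $m$. We put
$\xi=\chi_1T$ and $\eta=\chi_2T$.

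The divisor $\frac nm\sum_{j=0}^{m-1}(jT)$ has degree $n$, and its sum is
$\frac12n(m-1)T=0$. So it is linearly equivalent to $n(0)$. It is
invariant under translation by $T$, and so defines a rational divisor on
each of the $n$-coverings $\xi$, $\eta$ and $\xi+\eta$. These therefore
have models of degree $n$.

Let $f'_T$ be a function on $C$ with divisor $m\aaa_T$. Its class in
$\Pi(C)/m$ is Galois invariant, and $f_*\eta$ is the image of
$f'_T\otimes\chi_2$ under the inclusion $\Z/m\Z\to\Z/n\Z$. By the
multiplicativity of the spectral sequence,
$\omega(f'_T\otimes\chi_2)=\pm\tau\cup\chi_2$, where
$\tau\in H^2(\Omega,\mu_m)$ is the transgression of $f'_T$. Up to sign,
$\tau$ is the obstruction in $\Br(\Omega)$ to realising $T$ on $C$. By
\cite{Li} (see also \cite{CK}), this obstruction is the Tate pairing of
$C$ and $T$. So $\tau=\pm(\chi_1T)\cup\delta(T)$, where
$\delta:E(\Omega)\to H^1(\Omega,E[m])$ is the connecting map and the cup
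product is induced by the Weil pairing.

Now $\delta(T)$ is the Kummer class of $t_3$, with values in
$\mu_m\subset E[m]$, and the Weil pairing between $\langle T\rangle$ and
$\mu_m$ is perfect. Since $\chi_1\cup\chi_3\cup\chi_2$ generates
$H^3(\widehat{\Z}^3,\Z/m\Z)$, the class $\tau\cup\chi_2$ generates
$H^3(\Omega,\mu_m)\cong\mu_m$. This group injects into
$H^3(\Omega,\mu_n)\cong\mu_n$. Hence $\omega(f_*\eta)\ne0$.

It remains to descend the example to a subfield $K\subset\Omega$ with
$E(K)=0$. Let $k=\Q(\mu_n)$. Since $j(E)$ is transcendental, we may scale
a Weierstrass equation $Y^2=X^3+aX+b$ for $E$ so that $a$ and $b$ are
algebraically independent over $k$. Put $K_0=k(a,b)$. Over the $b$-line,
this equation defines a rational elliptic surface with a fibre of type
$\mathrm{II}^*$ at infinity. So $E(K_0)=0$.

The action of $E[n]$ by translation on $E\subset\PP^{n-1}$ gives an
embedding $E[n]\subset\PGL_n$. An $n$-covering has a model of degree $n$
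if and only if its image in $H^1(-,\PGL_n)$ is trivial
\cite[Paper I]{CFOSS}. We embed $E[n]^2$ in $\PGL_n^3$ by
$(S,S')\mapsto(S,S',S+S')$, and let $V=\PGL_n^3/E[n]^2$. This is a
geometrically integral unirational variety over $K_0$. So its function
field $K$ satisfies $E(K)=E(K_0)=0$. The generic fibre of $\PGL_n^3\to V$
defines two elements of $H^1(K,E[n])$. These, and their sum, have models
of degree $n$.

By \cite[Chapter I, Section 5.4]{Se}, the points of $V(\Omega)$ whose
fibre has class $(\xi,\eta)$ form a non-empty orbit of $\PGL_n^3(\Omega)$.
Since $\Omega$ has infinite transcendence degree over $K_0$, this orbit
contains a point that is generic over $K_0$. Such a point gives an
embedding $K\subset\Omega$ under which the two elements of $H^1(K,E[n])$
restrict to $\xi$ and $\eta$. Since $\omega(f_*\eta)$ is non-zero over
$\Omega$, it is non-zero over $K$.
\end{proof}

\end{document}
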